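\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\hTMF}{\widehat{\mathrm{TMF}}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Dm}{\mathsf{D}_m}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
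\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Framed superalgebras and TMF]{The divisibility conjecture from topological modular forms for framed vertex operator superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove the divisibility conjecture of Gaiotto--Johnson-Freyd and Lin--Pei for all holomorphic framed vertex operator superalgebras. If the central charge is $12k$, then the constant term of the Ramond--Ramond character is divisible by $24/\gcd(k,24)$. For any integral central charge, the normalized character comes from a homotopy class of the spectrum of topological modular forms. The proof compares the superalgebra with a Thom class on the classifying space of its structure code, by a reduction to lattices having $4$-frames.
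\end{abstract}

\maketitle

\section{Introduction}

A vertex operator superalgebra (VOSA) of central charge $c$ is called framed if its conformal vector is a sum of $2c$ mutually orthogonal Ising vectors. The moonshine vertex operator algebra (VOA), Duncan's supermoonshine VOSA \cite{Du}, and the lattice VOAs of even lattices with $4$-frames are all framed. A frame determines a pair of binary codes, and much of the algebra can be read from these codes \cite{DGH,Mi,LY}.

Let $V$ be a holomorphic VOSA with $c\in\Z$ and let $R=R^+\oplus R^-$ be its Ramond sector. Set
\[
Z_V(\tau)=\tr_{R^+}q^{L(0)-c/24}-\tr_{R^-}q^{L(0)-c/24},\qquad q=e^{2\pi\ii\tau}.
\]
When $c=12k$, we write $I(V)$ for the constant term of this series. If $V$ has an $N=1$ structure, then $Z_V$ is constant and $I(V)$ is the Witten index. If $V$ is a VOA of central charge $24l$, then $I(V)=\dim V_l$.

The proposal of Stolz and Teichner \cite{ST} predicts that the modular form $\eta^{-2c}Z_V$ comes from $\pi_{-2c}\TMF$, where $\TMF$ is the spectrum of topological modular forms. Not every integral modular form arises in this way. For $c=12k$ the prediction is the congruence
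\begin{equation}\label{eq:conj}
I(V)\equiv0\pmod{\frac{24}{\gcd(k,24)}}.
\end{equation}
It was conjectured for $N=1$ VOSAs by Gaiotto and Johnson-Freyd \cite[Conjecture 5.5]{GJF} and for VOAs by Lin and Pei \cite{LP}.

For even unimodular lattices, \eqref{eq:conj} follows from a congruence of Borcherds \cite[Theorem 12.1]{Bo} (see also \cite{Ho}). In \cite{GJF}, this congruence was applied to ternary codes, and the case $k=2$ was deduced from the structure of holomorphic VOAs of central charge $24$. Further families of examples were checked in \cite{LP,AKL}. The conjecture is used as a hypothesis in \cite{Yo}, and the opposite problem of attaining the bound is treated in \cite{Pe}. As far as we know, \eqref{eq:conj} has not been proved for framed VOAs in any central charge above $24$.

\medskip

In this article, we shall prove the prediction for every holomorphic framed VOSA (Theorem \ref{thm:main}). No supersymmetry is assumed. For $c=12k$ we obtain the slightly stronger statement that $24/\gcd(k,8)$ divides $I(V)$. The factor $3$ needs only one Ising vector and is elementary. The main work is at the prime $2$, where the modulus depends on $k$.

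Our starting point is an idea of Lam and Shimakura \cite{LS}. They study a framed VOA through the subcodes of its structure code $C$ that are isomorphic to the doubled code $d(\Z_2^n)$. Such a subcode presents the VOA as the VOA of a lattice with a $4$-frame, so that questions about the frame become questions about a $\Z_4$-code. In general $C$ contains no such subcode. However, if $A$ is spanned by the all-one word and any three words of the other structure code $D$, then $A^\perp$ does contain one. Hence every holomorphic framed VOA looks like a lattice VOA on three codewords at a time.

We use this to compare two functions on $D\times D$. One consists of twisted traces of the VOA. The other is the character of a Thom class in the $K(2)$-localization of $\TMF$, over the classifying space of $D$. On each $A$, both are computed by the theta functions of the same lattice. Their ratio is therefore governed by a bilinear form, since bilinearity can be tested on three codewords, and a change of string structure removes it. Integration over the classifying space then produces the required homotopy class.

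The use of $K(2)$-local integration to compute orbifold genera is due to Ando--French \cite{AF} and Ganter \cite{Ga}. The relation between discrete torsion and the choice of structure on a bundle is also studied in \cite{AF}. It is folklore that framed VOAs are orbifolds of free fermions, and that free fermions should correspond to Euler classes (cf.\ \cite{TY}). What is new here is the exact comparison for an arbitrary holomorphic framed VOA.

\begin{remark}
We do not prove \eqref{eq:conj} for VOSAs without a frame, and that case remains open. It was observed in \cite{LP} that the general conjecture would exclude extremal VOAs of central charge $48$. Such VOAs are not framed, so our result does not decide whether they exist.
\end{remark}

\paragraph{\bf Notation and terminology}
\begin{center}
\begin{tabular}{ll}
$\la\cdot,\cdot\ra$ & The standard inner product on $\Z_2^M$. Words are identified\\ & with subsets of $\Omega=\{1,\dots,M\}$.\\
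$\one$ & The all-one word.\\
$a\cdot b$, $a^2$ & The inner product and the norm in $\R^n$.\\
$(C,D)$ & The structure codes of a holomorphic framed VOA $W$.\\
$\Dm$ & The lattice $\{\lambda\in\Z^m\mid \sum\lambda_i\in2\Z\}$.\\
$E$ & The Morava $E$-theory of the supersingular curve at $2$.\\
$\eta$, $\Delta$, $j$ & Dedekind's function, $\eta^{24}$, and the modular invariant.\\
$\MF_w$ & The weakly holomorphic modular forms of level one and\\ & weight $w$ with integral $q$-expansion.\\
$N(\al,\be)$ & The set $\{i\in\Omega\mid\al_i=\be_i=0\}$.\\
$o(x)$ & The weight-preserving mode of a vector $x$.\\
$\hTMF$ & The $K(2)$-localization of $\TMF$ at the prime $2$.\\
$V_{L+\lambda}$ & The module of a lattice VOA attached to a coset $L+\lambda$.
\end{tabular}
\end{center}

\section{Framed vertex operator superalgebras}

In this section, we fix our conventions and recall the facts about frames that will be needed. A VOSA $V=V_{\bar0}\oplus V_{\bar1}$ is assumed to be simple and of CFT type, with $V_{\bar0}$ strongly rational and $V_{\bar1}$ graded by $\frac12+\Z$. We allow $V_{\bar1}=0$. We also assume that the irreducible $V_{\bar0}$-modules other than $V_{\bar0}$ have positive weights; this is automatic in the framed case. We call $V$ \emph{holomorphic} if it is its own only irreducible module.

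\begin{definition}
An \emph{Ising vector} is a Virasoro vector of $V_{\bar0}$ that generates $L(\frac12,0)$. A \emph{frame} is a set of mutually orthogonal Ising vectors whose sum is the conformal vector.
\end{definition}

Let $\calF$ be the VOSA generated by orthonormal free fermions $\psi_1,\dots,\psi_M$. Under its standard frame, $\calF=\bigoplus_{\ga\in\Z_2^M}\calF^\ga$, where $\calF^\ga$ is the irreducible module with highest weights $\ga_i/2$. For a subset $B\subset\Z_2^M$, put $\calF_B=\bigoplus_{\ga\in B}\calF^\ga$. If $B$ is an even code, then $\calF_B$ is the code VOA of $B$ and the $\calF_{B+\ga}$ are simple currents for it. For an even set $Y=\{i_1<\dots<i_{2m}\}$, put
\[
\psi_Y=\ii^{m}\,\psi_{i_1}(-\tfrac12)\cdots\psi_{i_{2m}}(-\tfrac12)\vac\in\calF^Y .
\]

Let $W$ be a VOA with a frame of $M$ Ising vectors. For $\al\in\Z_2^M$, let $W^\al$ be the sum of the irreducible submodules for the frame whose $i$-th highest weight is $\frac1{16}$ exactly when $\al_i=1$. Set $D=\{\al\mid W^\al\ne0\}$. The subalgebra $W^0$ is the code VOA of an even code $C$, and we fix an identification $W^0=\calF_C$.

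\begin{theorem}[\cite{DGH,Mi,LY}]\label{thm:framed}
Suppose that $W$ is holomorphic. Then $16\mid M$, $C=D^\perp$, $\one\in D$, and every word of $D$ has weight divisible by $8$. The $W^\al$, $\al\in D$, are simple currents for $\calF_C$, and $W^\al\boxtimes W^\be\cong W^{\al+\be}$.
\end{theorem}

For $\al\in D$ and $\ga\in\Z_2^M/C$, set $W^{\al,\ga}=\calF_{C+\ga}\boxtimes W^\al$. Fusion with $L(\frac12,\frac12)$ interchanges the highest weights $0$ and $\frac12$ and fixes $\frac1{16}$. Hence
\begin{equation}\label{eq:weight}
\text{the weights of $W^{\al,\ga}$ lie in }\tfrac12\la\ga,\one+\al\ra+\Z .
\end{equation}
It follows that the monodromy of $\calF_{C+\ga'}$ with $W^{\al,\ga}$ is $(-1)^{\la\ga',\al\ra}$.

\medskip

Next we pass from VOSAs to VOAs. Let $V$ be a holomorphic VOSA with $c\in\Z$. If $V_{\bar1}\neq0$, then $V_{\bar0}$ has exactly four irreducible modules $V_{\bar0},V_{\bar1},R^+,R^-$. The numbering of $R^\pm$ affects only the sign of $Z_V$. If $V_{\bar1}=0$, we put $R^+=V$ and $R^-=0$. Choose $m\ge3$ with $c+m\in8\Z$, and let $v,s^+,s^-$ represent the vector and spinor cosets of $\Dm$. Then
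\begin{equation}\label{eq:W}
\begin{split}
W={}&(V_{\bar0}\otimes V_{\Dm})\oplus(V_{\bar1}\otimes V_{\Dm+v})\\
&\oplus(R^+\otimes V_{\Dm+s^+})\oplus(R^-\otimes V_{\Dm+s^-})
\end{split}
\end{equation}
is a holomorphic VOA (see \cite{DNR,HM}). We write $\str_R=\tr_{R^+}-\tr_{R^-}$.

Let $H_1,\dots,H_m$ be orthonormal vectors in the Heisenberg algebra $M(1)$ of a lattice of rank $n$, and let $\lambda_i=\lambda\cdot H_i$. Only zero modes contribute to the trace of $H_1(-1)\cdots H_m(-1)\vac$, so
\begin{equation}\label{eq:heis}
\tr_{M(1)\otimes e^\lambda}o\bigl(H_1(-1)\cdots H_m(-1)\vac\bigr)q^{L(0)-n/24}
=\lambda_1\cdots\lambda_m\,\frac{q^{\lambda^2/2}}{\eta^{n}} .
\end{equation}

\begin{lemma}\label{lem:modular}
Let $\psi=H_1(-1)\cdots H_m(-1)\vac\in V_{\Dm}$ for the standard basis of $\R^m$. Then, for $x\in V_{\bar0}$,
\[
\tr_W o(x\otimes\psi)q^{L(0)-(c+m)/24}=\pm\tfrac12\,\eta^{2m}\str_R o(x)q^{L(0)-c/24}.
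\]
If $x$ has weight $w$ for Zhu's operator $L[0]$, then $\eta^{-2c}\str_R o(x)q^{L(0)-c/24}$ is a weakly holomorphic modular form of level one and weight $w-c$. In particular, $\eta^{-2c}Z_V\in\MF_{-c}$.
\end{lemma}

\begin{proof}
By \eqref{eq:heis}, the trace of $\psi$ vanishes on the two integral cosets, since they are invariant under a sign change of one coordinate. Jacobi's identity $\sum_{y\in\Z+1/2}(-1)^{y-1/2}yq^{y^2/2}=\eta^3$ shows that the traces on the two spinor cosets are $\frac12\eta^{2m}$ and $-\frac12\eta^{2m}$. This proves the formula.

The vector $\psi$ is primary of weight $m$. By \cite{Zh}, the left-hand side is modular of weight $w+m$ with a character of $\mathrm{SL}_2(\Z)$. Multiply it by $\eta^{-2(c+m)}$. The product has weight $w-c$, and it is invariant under $\tau\mapsto\tau+1$ because $8\mid c+m$. Hence its character is trivial.
\end{proof}

\begin{remark}\label{rem:Y}
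The VOA $V_{\Dm}$ is the code VOA of all even words of length $2m$. Thus, if $V$ is framed, then $W$ has a frame with $M=2c+2m$. Let $Y\subset\Omega$ consist of the $2m$ new coordinates. Then $C$ contains all even words supported on $Y$, so every word of $D$ is constant on $Y$. Moreover $\psi_Y=\pm\psi$.
\end{remark}

\section{Topological modular forms}

In this section, we state the topological results that we use and derive three lemmas from them. Our general reference is \cite{DFHH}.

\subsection{The image in modular forms}

There is an edge homomorphism $\pi_{2w}\TMF\to\MF_w$. We write $c_4$ and $c_6$ for the normalized Eisenstein series.

\begin{theorem}[{\cite[Proposition 4.6]{Ho}, \cite{BR}}]\label{thm:image}
The image of the edge homomorphism has a basis consisting of the forms $n_{a,b,l}\,c_4^ac_6^b\Delta^l$, where $a\ge0$, $b\in\{0,1\}$ and $l\in\Z$. Here $n_{0,0,l}=24/\gcd(24,l)$, $n_{a,1,l}=2$, and $n_{a,0,l}=1$ for $a>0$.
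\end{theorem}

Let $X$ be the universal deformation of the supersingular curve $y^2+y=x^3$ over $\mathbb F_4$, written in Weierstrass form. Let $E$ be its Morava $E$-theory. Its coefficient ring is $E_*=E_0[\mu^{\pm1}]$, where $E_0$ is a power series ring in one variable over the Witt vectors of $\mathbb F_4$. The coordinate $t=-x/y$ gives a complex orientation of $E$.

There are ring maps $\TMF\to\hTMF\to E$. On homotopy groups, the composite is the edge homomorphism followed by evaluation on $X$. Lift $j$ to $\pi_0\TMF$. Then $\hTMF$ is the completion of $\TMF$ at $(2,j)$, and each $\pi_i\TMF$ is finitely generated over $\Z[j]$ (see \cite[Chapter 12]{DFHH} and \cite{MM,BR}). Hence
\begin{equation}\label{eq:completion}
\pi_i\hTMF=\widehat\Z_2[[j]]\otimes_{\Z[j]}\pi_i\TMF ,
\end{equation}
where $\widehat\Z_2$ denotes the $2$-adic integers.

\begin{lemma}\label{lem:local}
Let $f\in\MF_w$. If the image of $f$ in $E_{2w}$ comes from $\pi_{2w}\hTMF$, then $3f$ comes from $\pi_{2w}\TMF$.
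\end{lemma}

\begin{proof}
We may assume that $w$ is even. Then $\MF_w=\Z[j]f_0$, where $f_0=c_4^ac_6^b\Delta^l$ with $a\le2$ and $b\le1$. By Theorem \ref{thm:image}, the image of $\pi_{2w}\TMF$ is $\mathfrak af_0$. The ideal $\mathfrak a$ is $(24/\gcd(24,l),j)$ if $a=b=0$, it is $(2)$ if $b=1$, and it is $(1)$ otherwise.

The element $j$ lies in the maximal ideal of $E_0$ and is nonzero modulo $2$. So $\widehat\Z_2[[j]]\to E_0$ is injective. By \eqref{eq:completion}, we have $f=Pf_0$ with $P\in\Z[j]\cap\mathfrak a\widehat\Z_2[[j]]$. In each of the three cases, this gives $3P\in\mathfrak a$.
\end{proof}

\subsection{Characters and integration}

Adjoin to $E_0$ the $t$-coordinates of the points of $X[2]$, inside an algebraic closure of its fraction field. The resulting domain has characteristic zero and the cardinality of the continuum, so it embeds in $\C$. Fix an embedding $\iota$. Choose $\iota(\mu)\in\C^\times$ so that $X$, with its invariant differential, becomes
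\[
(\C/\Lambda,\,dz),\qquad\Lambda=2\pi\ii(\Z\tau+\Z),
\]
for some $\tau$ in the upper half plane. We keep this $\tau$ fixed. The map $\iota$ is injective on each $E_{2w}$, and it sends $f\in\MF_w$ to $f(\tau)$. The coordinate $t$ becomes an elliptic function $t(z)=z+O(z^2)$.

Let $A$ be an elementary abelian $2$-group and $A^*=\Hom(A,\Z_2)$. We also regard $\chi\in A^*$ as a real representation of dimension one. The ring $E^0(BA)$ is the ring of functions on $\Hom(A^*,X[2])$ \cite{HKR}. A pair $(\al,\be)\in A\times A$ defines the point
\[
\chi\longmapsto\pi\ii\bigl(\chi(\al)\tau+\chi(\be)\bigr).
\]
Evaluation at this point is a ring homomorphism $E^*(BA)\to\C$, $x\mapsto x(\al,\be)$, which is natural in $A$. We use the same notation for classes in $\hTMF^*(BA)$. For the class of an equivariant self-map of a representation sphere, the value at $(\al,\be)$ is its degree on the fixed set of the subgroup generated by $\al$ and $\be$ \cite{HKR}.

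\begin{theorem}[\cite{HS,St}, see also \cite{Ga}]\label{thm:integral}
For $K(2)$-local spectra $G$, there is a natural homomorphism $\int\colon G^i(BA)\to\pi_{-i}G$. For $G=E$ it satisfies
\[
\iota\Bigl(\int x\Bigr)=\frac1{|A|}\sum_{\al,\be\in A}x(\al,\be).
\]
\end{theorem}

\subsection{Thom classes}

Put
\[
\vartheta(z)=\eta^{-3}\sum_{y\in\Z+1/2}(-1)^{y-1/2}q^{y^2/2}e^{yz}=z+O(z^3).
\]
This function differs from the Weierstrass function $\sigma(z)$ of $\Lambda$ by a factor $e^{\kappa z^2}$. For $x,y\in\Z$,
\begin{equation}\label{eq:theta}
\vartheta\bigl(z+2\pi\ii(x\tau+y)\bigr)=(-1)^{x+y}q^{-x^2/2}e^{-xz}\vartheta(z).
\end{equation}

\begin{theorem}[{\cite{AHR}, \cite[Chapter 10]{DFHH}, cf.\ \cite{AHS}}]\label{thm:orientation}
There is a ring map $M\mathrm{String}\to\TMF$ that refines the Witten genus. Thus a virtual bundle with a string structure has a natural Thom class $U$ in $\TMF$-cohomology. If the bundle is complex with Chern roots $z_i$ of multiplicities $m_i$, then $U$ is rationally the ordinary Thom class multiplied by $\prod_i(\sigma(z_i)/z_i)^{m_i}$.
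\end{theorem}

For a complex virtual bundle, let $U^t$ denote the Thom class in $E$-cohomology defined by $t$. Let $\T^r=\R^r/\Z^r$, and let $\C_w$ be its character of weight $w\in\Z^r$.

\begin{lemma}\label{lem:torus}
Let $\zeta=\sum_wm_w\C_w$ be a virtual representation of $\T^r$ such that $\sum_wm_w\,w\otimes w=0$. Then $\zeta$ has a string structure over $B\T^r$. Write $U=\varphi U^t$ in $E$-cohomology, and set
\[
\Phi(z)=\prod_{w\ne0}\left(\frac{\vartheta(w\cdot z)}{t(w\cdot z)}\right)^{m_w},\qquad z\in\C^r .
\]
Then, for $x,y\in\Z^r$, the restriction of $\varphi$ to the $2$-torsion subgroup of $\T^r$ satisfies
\[
\varphi(x/2,y/2)=\Phi\bigl(\pi\ii(x\tau+y)\bigr).
\]
\end{lemma}

\begin{proof}
We have $\sum m_w(w\cdot x)\equiv\sum m_w(w\cdot x)^2=0\pmod 2$ for $x\in\Z^r$. So the second Stiefel--Whitney class of $\zeta$ vanishes. Also $p_1(\zeta)=0$, and $H^4(B\T^r;\Z)$ is torsion free. Hence $\zeta$ has a string structure.

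The ring $E^0(B\T^r)=E_0[[t_1,\dots,t_r]]$ is torsion free. The factors $e^{\kappa(w\cdot z)^2}$ cancel in the product, so Theorem \ref{thm:orientation} shows that $\iota(\varphi)$ is the Taylor series of $\Phi$ at $0$. By \eqref{eq:theta}, $\Phi$ is periodic under $\Lambda^r$. It is therefore a rational function on $(\C/\Lambda)^r$. Its divisor is defined over $E_0$ and $\Phi(0)=1$, so it is defined over the fraction field of $E_0$.

Let $\mathcal O$ be the local ring of $X^r$ at the origin of the special fibre. It is regular. Near the origin of the special fibre of $X$, the function $t$ generates the ideal of the zero section. Hence no horizontal component of the divisor of $\Phi$ meets $\operatorname{Spec}\mathcal O$. Vertical components are pulled back from $\operatorname{Spec}E_0$, so $\Phi$ is a unit of $\mathcal O$ times a constant. Since $\Phi(0)=1$, it is a unit of $\mathcal O$, and $\varphi$ is its image in the completion.

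The special fibre is supersingular, so every point of $X[2]^r$ reduces to the origin. Thus $\varphi$ and $\Phi$ take the same values at these points.
\end{proof}

\begin{notation}
For an elementary abelian $2$-group $A$, let $\calQ(A)$ be the group of functions
\[
(\al,\be)\longmapsto(-1)^{B(\al,\al)+B(\be,\be)+B(\al,\be)}
\]
on $A\times A$, where $B$ runs over the symmetric bilinear forms on $A$. The function determines $B$. So $|\calQ(A)|=2^{r(r+1)/2}$ if $A$ has rank $r$.
\end{notation}

\begin{lemma}\label{lem:change}
Let $U$ be the Thom class of a string structure on a real vector bundle over $BA$. As the string structure varies, its Thom class is $\varphi U$, and the functions $(\al,\be)\mapsto\varphi(\al,\be)$ that occur are exactly the elements of $\pm\calQ(A)$.
\end{lemma}

\begin{proof}
For $\chi\in A^*$, the map $-1$ on $\chi\oplus\R$ is a stable automorphism of the bundle that preserves the orientation. Transporting the string structure by it multiplies $U$ by the class of the self-map $-1$ of the sphere $S^{\chi\oplus\R}$. The value of this class at $(\al,\be)$ is $1$ if $\chi(\al)=\chi(\be)=0$, and is $-1$ otherwise. This is the element of $\calQ(A)$ given by $B=\chi\otimes\chi$. These forms span all symmetric bilinear forms, so every element of $\calQ(A)$ occurs.

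On the other hand, the number of string structures with a fixed orientation is at most
\[
|H^1(A;\Z_2)|\cdot|H^3(A;\Z)|=2^r\cdot2^{r(r-1)/2}=|\calQ(A)|.
\]
Hence we have found all of them. A reflection of a trivial summand reverses the orientation and multiplies $U$ by $-1$.
\end{proof}

\section{Subcodes, lattices and twisted traces}

In this section and the next, $W$ is a holomorphic framed VOA with structure codes $(C,D)$ of length $M=2n$. We attach a lattice having a $4$-frame to each small subcode of $D$, and use it to compute traces.

\begin{definition}
A subcode $A$ of $D$ is \emph{small} if it is spanned by $\one$ and at most three other words. A \emph{pairing} for $A$ is a partition of $\Omega$ into ordered pairs $(p_1,p_1'),\dots,(p_n,p_n')$ on each of which every word of $A$ is constant.
\end{definition}

In the language of \cite{LS}, a pairing for $A$ is a subcode of $A^\perp$ isomorphic to $d(\Z_2^n)$, with an ordering of its coordinates.

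\begin{lemma}\label{lem:pairing}
\begin{enumerate}
\item $N(\al,\be)\in C$ for all $\al,\be\in D$.
\item Every small subcode has a pairing. If $Y$ is an even set on which every word of $D$ is constant, then the pairing can be chosen so that $Y$ is a union of pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
All weights in $D$ are divisible by $8$. By inclusion and exclusion, the intersection of two words of $D$ has size divisible by $4$, and the intersection of three words has even size. Since $N(\al,\be)=(\one+\al)\cap(\one+\be)$, we obtain (1).

Let $A$ be spanned by $\one,\al_1,\al_2,\al_3$, and sort the coordinates by the values of the $\al_i$. Each class is an intersection of three words, each of the form $\al_i$ or $\one+\al_i$. So each class has even size and can be split into pairs. The set $Y$ lies in one class, which proves (2).
\end{proof}

Fix a small subcode $A$ and a pairing. For $\al\in A$, put $\bar\al=(\al_{p_i})_i\in\Z_2^n$. For $\ga\in\Z_2^M$, put $\ga^+=(\ga_{p_i}+\ga_{p_i'})_i\in\Z_2^n$. Then $\la\ga,\al\ra=\la\ga^+,\bar\al\ra$.

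The boson--fermion correspondence identifies $\calF$ with the lattice VOSA of $\Z^n$, with Heisenberg vectors $H_i=\ii\,\psi_{p_i}(-\frac12)\psi_{p_i'}(-\frac12)\vac$. Set
\[
L_0=\{x\in\Z^n\mid\la x,\bar\al\ra=0\text{ in $\Z_2$ for all }\al\in A\}.
\]
This lattice is even because $\one\in A$. We have $\calF_{A^\perp}=V_{L_0}$, and $\calF_{A^\perp+\ga}=V_{L_0+x}$ whenever $x\equiv\ga^+\pmod2$.

\begin{lemma}\label{lem:lattice}
There is an even lattice $L=\bigcup_{\al\in A}L_\al$, where $\al\mapsto L_\al$ is an isomorphism $A\to L/L_0$, with the following properties.
\begin{enumerate}
\item If $a\in L_\al$, then $2a\in\Z^n$ and $2a\equiv\bar\al\pmod2$.
\item If $\al\in A$, $\ga\in\Z_2^M$, and $x\in\Z^n$ satisfies $x\equiv\ga^+\pmod 2$, then
\[
\bigoplus_{\ga'\in A^\perp/C}W^{\al,\ga+\ga'}\cong V_{L_\al+x}\quad\text{as $\calF_C$-modules.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The VOA $V_{L_0}=\calF_{A^\perp}$ is a simple current extension of $\calF_C$. For $\al\in A$, the module $W^{\al,\ga}$ has trivial monodromy with it. Induction $\Ind=\calF_{A^\perp}\boxtimes(-)$ is a tensor functor from modules with this property to $V_{L_0}$-modules \cite{CKM}. Hence $\Ind W^\al$ is invertible. It is therefore $V_{L_\al}$ for a coset $L_\al\in L_0^*/L_0$, and $\al\mapsto L_\al$ is a homomorphism. Since $W^\al$ has integral weights, the union $L$ is an even lattice.

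We have $\Ind\calF_{C+\ga}=V_{L_0+x}$. So $\Ind W^{\al,\ga}=V_{L_\al+x}$, which is (2). Comparing weights with \eqref{eq:weight} gives
\[
(a+x)^2\equiv\la\ga,\one\ra+\la\ga,\al\ra\pmod2\qquad(a\in L_\al).
\]
Here $a^2$ is even and $x^2\equiv\la\ga,\one\ra$. Thus $2a\cdot x\equiv\la x,\bar\al\ra\pmod 2$ for all $x\in\Z^n$. This proves (1), and also shows that $\al\mapsto L_\al$ is injective.
\end{proof}

\begin{remark}
Since $|\Z^n:L_0|=|A|$, the lattice $L$ is unimodular. It has the $4$-frame spanning $2\Z^n$, and $L/2\Z^n$ is a Type II $\Z_4$-code with residue code $\{\bar\al\mid\al\in A\}$. This is the situation of \cite[Section 4]{LS}.
\end{remark}

For $\al,\be\in D$ and $Y\in C$, define
\begin{equation}\label{eq:v}
v_Y(\al,\be)=\sum_{\ga\in\Z_2^M/C}(-1)^{\la\ga,\one+\be\ra}\tr_{W^{\one+\al,\ga}}o(\psi_Y)\,q^{L(0)-M/48},
\end{equation}
and put $v(\al,\be)=v_{N(\al,\be)}(\al,\be)$. These definitions involve no subcode and no pairing.

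\begin{notation}
Put $\Theta(z)=\prod_{i=1}^n\vartheta(z_i)$. For $a,b\in\R^n$ and a function $f$ on $\C^n$, set
\[
(S_{a,b}f)(z)=q^{a^2/2}e^{a\cdot z}f\bigl(z+2\pi\ii(a\tau+b)\bigr).
\]
Then $S_{a,b}S_{a',b'}=e^{2\pi\ii\,a'\cdot b}S_{a+a',b+b'}$. If $Y$ is a union of pairs, let $\partial_Y$ be the product of the $\partial/\partial z_i$ over the pairs $(p_i,p_i')$ in $Y$. Let $\sgn(Y)$ be the sign of the permutation that changes the increasing order on $Y$ into a list of these ordered pairs.
\end{notation}

\begin{proposition}\label{prop:trace}
There is a sign $\varepsilon$, depending only on $A$ and the pairing, with the following property. For $\al,\be\in A$, $a\in L_\al$, $b\in L_\be$, and any $Y\in C$ that is a union of pairs,
\[
v_Y(\al,\be)=\varepsilon\,\eta^{M}\sgn(Y)\,(\partial_YS_{a,b}\Theta)(0).
\]
This number is nonzero if and only if $Y=N(\al,\be)$.
\end{proposition}

\begin{proof}
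Choose $\rho\in L_\one$. Then $a+\rho\in L_{\one+\al}$ and $b+\rho\in L_{\one+\be}$. By Lemma \ref{lem:lattice}, the direct sum of the modules in \eqref{eq:v} is
\[
\bigoplus_{x\in\Z^n}M(1)\otimes e^{a+\rho+x},
\]
and the sign $(-1)^{\la\ga,\one+\be\ra}$ on the summand indexed by $x$ is $e^{2\pi\ii(b+\rho)\cdot x}$. The vector $\psi_Y$ is $\sgn(Y)\prod_iH_i(-1)\vac$, with the product taken over the pairs in $Y$. Put $\theta(z)=\sum_{x\in\Z^n}q^{x^2/2}e^{x\cdot z}$. By \eqref{eq:heis},
\[
v_Y(\al,\be)=\eta^{-n}\sgn(Y)\,(\partial_YS_{a+\rho,b+\rho}\theta)(0).
\]
As $L$ is integral, $S_{a+\rho,b+\rho}=S_{a,b}S_{\rho,\rho}$. All coordinates of $\rho$ lie in $\frac12+\Z$, so $S_{\rho,\rho}\theta=\varepsilon\eta^{3n}\Theta$ with $\varepsilon=\prod_i(-1)^{\rho_i-1/2}$. This proves the formula.

The function $S_{a,b}\Theta$ is a product of functions of one variable. If $a_i,b_i\in\Z$, then the $i$-th factor is $\pm\vartheta$, which has a simple zero at $0$. Otherwise it is a nonzero multiple of one of the three even Jacobi theta functions, whose value at $0$ is nonzero and whose derivative at $0$ vanishes. The first case occurs exactly for the pairs in $N(\al,\be)$.
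\end{proof}

\section{The Thom class of the structure code}

Let $\xi=\R^M$ be the representation of $D$ in which $\al$ acts on the $i$-th coordinate by $(-1)^{\al_i}$. In this section, we show that $v$ is the character of a Thom class of $\xi$.

Let $A$ be a subcode of $D$, and let $U$ be a class of degree $M$ in the $E$-cohomology of the Thom space $BA^\xi$. For $\al,\be\in A$, let $A'$ be the subgroup that they generate and put $N=N(\al,\be)$. The fixed space of $A'$ is $\R^N$, which we orient by the increasing order on $N$. Its inclusion in $\xi$ gives a map $\Sigma^{|N|}BA'_+\to BA^\xi$. Pull back $U$ along this map, desuspend, and evaluate at $(\al,\be)$. We denote the result by $U[\al,\be]$. It is compatible with restriction to subcodes, and
\[
(\varphi U)[\al,\be]=\varphi(\al,\be)\,U[\al,\be]\qquad\text{for }\varphi\in E^0(BA).
\]

\subsection{Small subcodes}

\begin{proposition}\label{prop:small}
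Let $A$ be a small subcode of $D$. Then $\xi$ has a string structure over $BA$ whose Thom class $U_A$ satisfies
\[
v(\al,\be)=\varepsilon\,\eta^M\,U_A[\al,\be]\qquad(\al,\be\in A),
\]
with a sign $\varepsilon$ independent of $\al$ and $\be$.
\end{proposition}

\begin{proof}
Choose a pairing, and let $L$ be the lattice of Lemma \ref{lem:lattice}. Take a basis $\al^1,\dots,\al^r$ of $A$ and vectors $a^l\in L_{\al^l}$. Identify $A$ with the $2$-torsion subgroup of $\T^r$, sending $\sum_l x_l\al^l$ to $x/2$. For $1\le i\le n$, put
\[
w_i=(2a^1_i,\dots,2a^r_i)\in\Z^r .
\]
The pairing makes $\xi$ a complex representation of $A$. By Lemma \ref{lem:lattice} (1), it is the restriction of $\bigoplus_i\C_{w_i}$.

The Gram matrix $G=(a^l\cdot a^{l'})$ is integral, and $\sum_iw_i\otimes w_i=4G$. Every symmetric integral matrix is an integral combination of matrices $u\otimes u$ with $0\ne u\in\Z^r$. Write $G=\sum_um_u\,u\otimes u$. Then
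\[
\zeta=\sum_i\C_{w_i}-\sum_um_u\C_{2u}
\]
satisfies the hypothesis of Lemma \ref{lem:torus}. The characters $\C_{2u}$ are trivial on $A$. So the string structure on $\zeta$ restricts to one on $\xi$ over $BA$, with Thom class $U_A=\varphi U^t$.

Let $\al$ and $\be$ correspond to $x/2$ and $y/2$. Put
\[
a=\sum_l x_la^l\in L_\al,\qquad b=\sum_l y_la^l\in L_\be,\qquad P=\pi\ii(x\tau+y),
\]
and $P_i=w_i\cdot P=2\pi\ii(a_i\tau+b_i)$. Let $N=N(\al,\be)$. The complex orientation of $\R^N$ differs from the increasing one by $\sgn(N)$. Hence
\begin{equation}\label{eq:Ut}
U^t[\al,\be]=\sgn(N)\prod_{P_i\notin\Lambda}t(P_i).
\end{equation}

We now compute $\Phi(P)$. Let $s\in\C^r$ be small and generic, and put $z=(w_i\cdot s)_i$. We have
\[
\sum_um_u(u\cdot x)^2=a^2,\qquad\sum_um_u(u\cdot x)(2u\cdot s)=a\cdot z,
\]
\[
\sum_um_u(u\cdot x+u\cdot y)\equiv a^2+b^2\equiv0\pmod2 .
\]
Therefore \eqref{eq:theta} gives
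\[
\prod_u\vartheta\bigl(2u\cdot(P+s)\bigr)^{m_u}=q^{-a^2/2}e^{-a\cdot z}\prod_u\vartheta(2u\cdot s)^{m_u},
\]
and so
\[
\Phi(P+s)=\frac{(S_{a,b}\Theta)(z)}{\prod_it(P_i+z_i)}\;\prod_u\left(\frac{t(2u\cdot s)}{\vartheta(2u\cdot s)}\right)^{m_u}.
\]
The first quotient is holomorphic near $z=0$; a factor with $w_i=0$ is read as its limit $1$. Letting $s\to0$, we obtain
\[
\Phi(P)\prod_{P_i\notin\Lambda}t(P_i)=(\partial_NS_{a,b}\Theta)(0).
\]
By Lemma \ref{lem:torus} and \eqref{eq:Ut}, it follows that $U_A[\al,\be]=\sgn(N)(\partial_NS_{a,b}\Theta)(0)$. Proposition \ref{prop:trace} completes the proof.
\end{proof}

\subsection{The whole code}

\begin{lemma}\label{lem:string}
The representation $\xi$ has a string structure over $BD$.
\end{lemma}

\begin{proof}
Every subgroup of $D$ of rank at most $3$ lies in a small subcode. By Proposition \ref{prop:small}, the Stiefel--Whitney classes of $\xi$ of degrees $1$, $2$ and $4$ vanish on all such subgroups. The ring $H^*(D;\Z_2)$ is polynomial on generators of degree one. If each monomial of a class involves at most three generators, then the class is detected on subgroups of rank at most $3$. Hence the classes of degrees $1$ and $2$ vanish, and we may choose a spin structure.

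The integral cohomology of $D$ in positive degrees is killed by $2$. So reduction modulo $2$ is injective on $H^4(D;\Z)$, and its image lies in $\ker Sq^1=\operatorname{im}Sq^1$. The class $p_1/2$ reduces to the fourth Stiefel--Whitney class. That class is therefore $Sq^1$ of a cubic polynomial, and each of its monomials involves at most three generators. Hence it vanishes, and $p_1/2=0$.
\end{proof}

Combining Lemmas \ref{lem:change} and \ref{lem:string} with Proposition \ref{prop:small}, we get the comparison on all of $D$.

\begin{theorem}\label{thm:compare}
Let $W$ be a holomorphic framed VOA with structure codes $(C,D)$ of length $M$. Then $\xi$ has a string structure over $BD$ whose Thom class $U$ satisfies
\[
v(\al,\be)=\eta^M\,U[\al,\be]\qquad\text{for all }\al,\be\in D .
\]
\end{theorem}

\begin{proof}
Start with any string structure, and let $U$ be its Thom class. Let $A$ be a small subcode. By Lemma \ref{lem:change}, the functions $U[\cdot,\cdot]$ and $U_A[\cdot,\cdot]$ on $A\times A$ differ by a factor in $\pm\calQ(A)$. They are nowhere zero by Propositions \ref{prop:trace} and \ref{prop:small}. Hence we can write
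\[
v(\al,\be)=\pm(-1)^{\lambda(\al,\be)}\eta^MU[\al,\be]\qquad(\al,\be\in D),
\]
with one fixed sign and a function $\lambda\colon D\times D\to\Z_2$ such that $\lambda(0,0)=0$. The restriction of $(-1)^\lambda$ to each small subcode $A$ lies in $\calQ(A)$. Set
\[
B(\al,\be)=\lambda(\al,\be)+\lambda(\al,0)+\lambda(0,\be).
\]
On each $A$, this is the symmetric bilinear form that defines $(-1)^\lambda$. Any three words lie in a common small subcode. So $B$ is a symmetric bilinear form on $D$, and $(-1)^\lambda\in\calQ(D)$. By Lemma \ref{lem:change}, a change of string structure removes the factor $\pm(-1)^\lambda$.
\end{proof}

\section{Divisibility of the index}

In this section, $V$ is a holomorphic VOSA of central charge $c\in\Z$. We put $f_V=\eta^{-2c}Z_V\in\MF_{-c}$.

\subsection{The prime $2$}

\begin{proposition}\label{prop:two}
If $V$ is framed, then $3f_V$ comes from $\pi_{-2c}\TMF$.
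\end{proposition}

\begin{proof}
Let $W$ be the VOA \eqref{eq:W}, and let $Y$ be as in Remark \ref{rem:Y}. Thus $M=2c+|Y|$ and $|Y|=2m$. The subcode $D'$ of words that vanish on $Y$ has index $2$ in $D$.

Summing \eqref{eq:v} over $\be\in D=C^\perp$ kills every term with $\ga\notin C$. Hence
\[
\tr_Wo(\psi_Y)q^{L(0)-M/48}=\frac1{|D|}\sum_{\al,\be\in D}v_Y(\al,\be).
\]
By Lemma \ref{lem:pairing} and Proposition \ref{prop:trace}, only the pairs with $N(\al,\be)=Y$ contribute. These pairs lie in $D'\times D'$. Let $U$ be the Thom class of Theorem \ref{thm:compare}. By Lemma \ref{lem:modular}, we obtain
\begin{equation}\label{eq:sum}
f_V(\tau)=\pm\frac1{|D'|}\sum_{\substack{\al,\be\in D'\\ N(\al,\be)=Y}}U[\al,\be].
\end{equation}

Regard $U$ as a class in $\hTMF$-cohomology and restrict it to $D'$. The subspace $\R^Y$ is fixed by $D'$. Pulling back along $\R^Y\subset\xi$ and desuspending, we get a class
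\[
e\in\hTMF{}^{2c}(BD').
\]
If $N(\al,\be)=Y$, then $e(\al,\be)=U[\al,\be]$ by definition. Otherwise $N=N(\al,\be)$ contains $Y$ properly. Over the subgroup generated by $\al$ and $\be$, the inclusion then factors through the null-homotopic map $S^{\R^Y}\to S^{\R^N}$. So $e(\al,\be)=0$.

By Theorem \ref{thm:integral} and \eqref{eq:sum}, the image of $\int e\in\pi_{-2c}\hTMF$ in $E_{-2c}$ is sent to $\pm f_V(\tau)$ by $\iota$. Since $\iota$ is injective on $E_{-2c}$, this image is $\pm f_V$. Now apply Lemma \ref{lem:local}.
\end{proof}

\subsection{The prime $3$}

The following argument uses the standard fact that a weakly holomorphic modular form of weight $2$ has no constant term (cf.\ \cite{Bo,Hn}). It does not need a full frame.

\begin{proposition}\label{prop:three}
Let $c=12k$. Suppose that the conformal vector of $V$ is the sum of an Ising vector $e$ and a Virasoro vector orthogonal to $e$. Then $3$ divides $I(V)$.
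\end{proposition}

\begin{proof}
We have $L(1)e=0$ and $L(2)e=\frac14\vac$. Since $L[0]=L(0)+\frac12L(1)-\frac16L(2)+\cdots$, the vector $x=e-\frac1{48}\vac$ has $L[0]$-weight $2$. By Lemma \ref{lem:modular} and $\eta^{2c}=\Delta^k$, the series $\str_Ro(x)q^{L(0)-c/24}$ is a weakly holomorphic modular form of weight $2$. Its constant term vanishes, that is,
\[
\str_{R_{k/2}}o(e)=\frac{I(V)}{48}.
\]
The eigenvalues of $o(e)$ on an $L(\frac12,0)$-module lie in $\frac1{16}\Z$. Hence $I(V)/3\in\Z$.
\end{proof}

Propositions \ref{prop:two} and \ref{prop:three} together give our main theorem.

\begin{theorem}\label{thm:main}
Let $V$ be a holomorphic framed vertex operator superalgebra of central charge $c\in\Z$. Then $\eta^{-2c}Z_V$ lies in the image of $\pi_{-2c}\TMF\to\MF_{-c}$. If $c=12k$, then
\[
I(V)\equiv0\pmod{\frac{24}{\gcd(k,8)}} .
\]
In particular, $V$ satisfies \eqref{eq:conj}.
\end{theorem}

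\begin{proof}
If $12\nmid c$, then by Theorem \ref{thm:image} the cokernel of $\pi_{-2c}\TMF\to\MF_{-c}$ is killed by $2$. So the assertion follows from Proposition \ref{prop:two}.

Let $c=12k$. Then $Z_V=P(j)$ and $f_V=P(j)\Delta^{-k}$ for some $P\in\Z[j]$. We claim that $I(V)\equiv P(0)\pmod{24}$. Let $E_2$ be the Eisenstein series of weight $2$. For $l\ge1$, the series $E_2\Delta^{-l}$ is a multiple of $q\frac{d}{dq}\Delta^{-l}$, so it has no constant term. Since $c_4\equiv E_2\equiv1\pmod{24}$, we have $j^l\equiv E_2\Delta^{-l}\pmod{24}$. The claim follows.

By Proposition \ref{prop:two} and Theorem \ref{thm:image}, $8/\gcd(k,8)$ divides $P(0)$. By Proposition \ref{prop:three}, $3$ divides $P(0)$. This gives the congruence. Theorem \ref{thm:image} then shows that $f_V$ lies in the image.
\end{proof}

We state separately the two cases considered in \cite{GJF} and \cite{LP}.

\begin{corollary}
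\begin{enumerate}
\item The Witten index of a holomorphic framed $N=1$ VOSA of central charge $12k$ is divisible by $24/\gcd(k,8)$.
\item If $V$ is a holomorphic framed VOA of central charge $24l$, then $\dim V_l$ is divisible by $12/\gcd(l,4)$.
\end{enumerate}
\end{corollary}

\subsection{Examples}

\begin{example}
Let $V$ be the supermoonshine VOSA, that is, the lattice VOSA of $\mathsf D_{12}^+$, with the frame given by the $24$ free fermions of $\Z^{12}$. Then $k=1$ and $D'$ has order $2$. The sum \eqref{eq:sum} has three terms, and up to sign it gives
\[
Z_V=\frac{\theta_3^{12}-\theta_4^{12}-\theta_2^{12}}{2\eta^{12}}=24 .
\]
Thus the modulus in Theorem \ref{thm:main} is optimal for $k=1$.
\end{example}

\begin{example}
The Niemeier lattice with root system $A_2^{12}$ has a $4$-frame \cite{BGHKS}. So its $\Z_2$-orbifold VOA is framed. The lattice has $72$ roots, and the twisted sector has no vector of weight one. Hence the weight one subspace has dimension $36$. This number is divisible by $12$ but not by $24$, so the modulus for $k=2$ cannot be raised to $24$.
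\end{example}

\begin{example}
For every holomorphic framed VOA of central charge $48$, the dimension of $V_2$ is divisible by $6$. In central charge $72$, the dimension of $V_3$ is divisible by $12$. No classification of these VOAs, or of their structure codes, enters the proof.
\end{example}

\begin{remark}
Proposition \ref{prop:three} shows that a holomorphic VOSA whose index is prime to $3$ is never framed. We do not know whether the power of $2$ in Theorem \ref{thm:main} is attained by a framed VOSA for every $k$.
\end{remark}

\end{document}
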